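\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\Iwv}{\mathcal I_{w,v}}
\newcommand{\Cwv}{\mathscr C_{w,v}}
\newcommand{\tCwv}{\widetilde{\mathscr C}_{w,v}}
\newcommand{\Swv}{\Sigma_{w,v}}
\newcommand{\Aloc}{\mathcal A^{\mathrm{loc}}}
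\newcommand{\Kcl}[1]{K_{\mathrm{cl}}(#1)}
\newcommand{\Rwv}{\mathring{\mathcal B}_{v,w}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}
\title[Categorification of open Richardson varieties]
{A short proof of the monoidal categorification of open Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v\leq w$ be elements of a Weyl group of type $ADE$. Bi proved that
the localized quiver Hecke category $\tCwv$ is a monoidal
categorification of the coordinate ring of the open Richardson variety
$\Rwv$ with M\'enard's cluster structure. We deduce this theorem from
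the case of a Schubert cell by commutative arguments. M\'enard's
mutation sequence moves a lattice path across a grid of minors, and an
invariant two-form replaces all computations with mutated quivers.
A grading then identifies the frozen variables and shows that every
cluster variable of the Schubert cell restricts on $\Rwv$ to zero or to
a cluster monomial. The cluster structure on $\CC[\Rwv]$, which the
earlier proofs take as an input, is obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}

A monoidal categorification of a cluster algebra \cite{FZ1,HL} is an
abelian monoidal category having that algebra as its Grothendieck ring,
in which each cluster monomial is the class of a \emph{real} simple
object, that is, a simple object with simple square. The basic example
is the coordinate ring of a Schubert cell. Its cluster structure is
described in \cite{GLS}, and Kang--Kashiwara--Kim--Oh categorified it by
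a category $\mathscr C_w$ of modules over a quiver Hecke algebra
\cite{KKKO}.

Let $G$ be a simply connected complex semisimple group of type $ADE$,
and let $v\leq w$ in its Weyl group. The open Richardson variety is
\[
  \Rwv=(B^-\dot vB^+/B^+)\cap(B^+\dot wB^+/B^+).
\]
Leclerc \cite{Lec} wrote $\CC[\Rwv]$ as the localization of a ring of
invariants $\Iwv$ at a product $\delta$ of minors.
Kashiwara--Kim--Oh--Park \cite{KKOP18,KKOP23} defined a corresponding
subcategory $\Cwv\subset\mathscr C_w$ and its localization $\tCwv$ at
the determinantial modules $M(w\varpi_i,v\varpi_i)$. M\'enard \cite{Men}
obtained a seed $\Swv$ from the seed of the Schubert cell by mutation,
freezing and deletion. It defines a cluster structure on $\CC[\Rwv]$ by
\cite[Theorem~10.1]{CGGLSS}, which is proved using weaves. Bi
\cite{Bi24} showed that $\tCwv$ categorifies this structure.

We give a short proof of Bi's theorem. Its main step concerns functions
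only. Write $\cA(\Swv)$ for the cluster algebra over $\CC$ whose frozen
variables $x_a$, $a\in J_{\fr}$, are not inverted, and put
$\Aloc(\Swv)=\cA(\Swv)[x_a^{-1}\mid a\in J_{\fr}]$.

\begin{theorem}[Comparison of algebras]\label{thm:classical}
Inside the function field of the Schubert cell,
\[
  \cA(\Swv)\subset\Iwv,\qquad \Aloc(\Swv)=\Iwv[\delta^{-1}].
\]
Restriction of functions identifies the latter ring with $\CC[\Rwv]$.
Every cluster variable of the Schubert cell restricts on $\Rwv$ to zero
or to a cluster monomial with integer frozen exponents.
\end{theorem}

Whether a module lies in $\Cwv$ can be read from its ungraded character,
so the categorification follows quickly. Let $\Kcl{\mathscr C}$ denote
the complexified Grothendieck ring of a graded category $\mathscr C$,
with the grading shift $q$ set equal to $1$.

\begin{theorem}[{\cite[Theorem~1.2]{Bi24}}]\label{thm:main}
For all $v\leq w$ there are algebra isomorphisms
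\[
  \Kcl{\tCwv}\simeq\Aloc(\Swv)\simeq\CC[\Rwv],
\]
which make $\tCwv$ a monoidal categorification of M\'enard's cluster
structure. A cluster monomial with integer frozen exponents is the class
of a real simple object of $\tCwv$. If these exponents are nonnegative,
it is the class of a real simple object of $\Cwv$. Each exchange relation
comes from a short exact sequence in $\Cwv$.
\end{theorem}

The proof in \cite{Bi24} computes Lusztig parameters by means of MV
polytopes and matches them, mutation by mutation, with the
$\Delta$-vectors of modules over the preprojective algebra. It relies on
M\'enard's analysis of these vectors, on Leclerc's categories, and on
\cite{CGGLSS}. The closest work to ours is Bi's second proof
\cite{Bi26}, which factors determinantial modules along the mutation
sequence and also treats the quantum rings. It uses Laurent positivity
and the known cluster structure on $\Rwv$ \cite{BY,CGGLSS}.
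Kashiwara--Kim--Oh--Park \cite{KKOP26} build the seed from reflection
functors and new crystal operators, and place the Grothendieck ring of
$\Cwv$ between the cluster algebra and the upper cluster algebra.

None of these results or tools is used below. We quote the theorems for
the Schubert cell \cite{GLS,KKKO} and the construction of $\tCwv$, on
which the earlier proofs also rest. Beyond these we need only a
determinantal identity, the Laurent phenomenon and standard Lie theory.
The only quiver we compute is the initial one. As in \cite{Bi24}, the
ring isomorphisms concern $q=1$ and the localized rings.

Several ingredients have precedents. The paths of
Section~\ref{sec:paths} are the double words of \cite{BFZ,SW}, which
Bao--Ye \cite{BY} also use for M\'enard's algorithm. Writing the
two-form as a sum over letters is the amalgamation of \cite{FG}, and
reading a quiver from such a sum follows \cite{GLSB}. The monomial
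relation between minors and M\'enard's variables in
Proposition~\ref{prop:final}(i) was found in \cite{Bi26}.
Lemma~\ref{lem:leading} is in substance Qin's theorem on freezing
operators \cite{Qin}, and is close to the enough $g$-pairs theorem of
Cao--Li \cite{CL}. Qin also uses freezing to transport categorifications
and the equality of cluster and upper cluster algebras. We give direct
proofs of the forms we need. What joins them is the degree formula of
Lemma~\ref{lem:degree}, which turns restriction to $\Rwv$ into a
freezing operator.

Section~\ref{sec:prelim} sets up the minors and the grading.
Section~\ref{sec:paths} describes M\'enard's seed, and
Section~\ref{sec:comparison} proves Theorem~\ref{thm:classical}.
Modules enter only in Section~\ref{sec:categorification}, where
Theorem~\ref{thm:main} is deduced.

\section{Preliminaries}\label{sec:prelim}

\subsection{Root and word conventions}

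Let $N,N^-$ be the unipotent radicals of opposite Borel subgroups
$B^+,B^-$ of $G$. The simple roots and fundamental weights are
$\alpha_i,\varpi_i$ $(i\in I)$, and $\rho=\sum_i\varpi_i$. The invariant
form is normalized so that $c_{ij}=(\alpha_i,\alpha_j)$ is the Cartan
matrix, and $i\sim j$ means $c_{ij}=-1$. For $u$ in the Weyl group, let
$\dot u\in G$ be the representative denoted $\overline u$ in
\cite{FZ99}, and put
\[
  N(u)=N\cap\dot uN^-\dot u^{-1},\qquad N'(u)=N\cap\dot uN\dot u^{-1}.
\]
Let $A\subset\CC[N]$ be the ring of right $N'(w)$-invariants, and
$\Iwv\subset A$ the subring of left $N(v)$-invariants. Through
$n\mapsto n\dot wB^+$, the ring $A$ is the coordinate ring of the
Schubert cell. It is a polynomial ring in $r=\ell(w)$ variables.

Fix a reduced word $(i_1,\ldots,i_r)$ of $w$, and put
$w_k=s_{i_1}\cdots s_{i_k}$. We call $i_k$ the \emph{color} of $k$. The
next and previous positions of the same color are $k^+$ and $k^-$, taken
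to be $r+1$ and $0$ when they do not exist. Set
\[
  \tau_0=v^{-1},\qquad \tau_k=\min\{\tau_{k-1},\tau_{k-1}s_{i_k}\}.
\]
Since $v\leq w$, the length drops at exactly $d=\ell(v)$ positions
$p_1<\cdots<p_d$. They form the leftmost reduced subexpression of $v$.
Put $j_m=i_{p_m}$, $v_m=s_{j_1}\cdots s_{j_m}$, $p_0=0$ and
$p_{d+1}=r+1$. Then $v_d=v$, and $\tau_k=v^{-1}v_m$ for
$p_m\leq k<p_{m+1}$.

\subsection{A grid of minors}

Let $\eta_i$ be a highest weight vector of the $i$-th fundamental
representation. The minor $\Delta_{u\varpi_i,u'\varpi_i}(g)$ is the
coefficient of $\dot u\eta_i$ in $g\dot u'\eta_i$. It is a nonzero
function on $N$ if $u\leq u'$, because then
$\dot u\in\overline{N\dot u'B^+}$.

The \emph{grid} consists of the points $(m,k)$ with $0\leq m\leq d$ and
$p_m\leq k\leq r$. Those with $k<p_{m+1}$ form the \emph{staircase}. To
a grid point we attach the nonzero functions
\[
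  \Delta_i(m,k)=\Delta_{v_m\varpi_i,w_k\varpi_i}|_N,\qquad
  \Pi_i(m,k)=\prod_{j\sim i}\Delta_j(m,k).
\]
They lie in $A$, since $N'(w)\subset N'(w_k)$. Note that
$\Delta_i(0,0)=1$. Put
\[
  d_i=\Delta_i(d,r)=\Delta_{v\varpi_i,w\varpi_i}|_N,\qquad
  \delta=\prod_{i\in I}d_i.
\]
Give the horizontal edge between $(m,k-1)$ and $(m,k)$ the color $i_k$,
and the vertical edge between $(m-1,k)$ and $(m,k)$ the color $j_m$.
Along an edge of color $i$, only the minor $\Delta_i$ changes. If
$j_m=i_k=i$ and $k>p_m$, the identity of Fomin--Zelevinsky
\cite[Theorem~1.17]{FZ99} reads
\begin{equation}\label{eq:square}
  \Delta_i(m-1,k-1)\,\Delta_i(m,k)
  =\Delta_i(m,k-1)\,\Delta_i(m-1,k)+\Pi_i(m,k).
\end{equation}
It also holds for $k=p_m$, with $\Delta_i(m,k-1)$ defined by the same
formula. Part (i) of the next lemma is known from \cite{Lec,KKOP18}.

\begin{lemma}\label{lem:staircase}
\begin{enumerate}
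\item All minors at points of the staircase belong to $\Iwv$.
\item For $i=j_m$ we have
$\Delta_i(m-1,p_m-1)\,\Delta_i(m,p_m)=\Pi_i(m,p_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B^-\dot\tau B^+\dot s_iB^+$ lies in
$B^-\dot\tau B^+\cup B^-\dot\tau\dot s_iB^+$, and hence in the closure
of the cell indexed by $\min\{\tau,\tau s_i\}$. By induction,
$\dot v^{-1}B^+\dot w_kB^+\subset\overline{B^-\dot\tau_kB^+}$. So for
$n\in N$ the vector $\dot v^{-1}n\dot w_k\eta_i$ involves only weights
$\leq\tau_k\varpi_i$. Its component of weight $v^{-1}v_m\varpi_i$ is
given by $\Delta_{v_m\varpi_i,w_k\varpi_i}(n)$.

On the staircase this weight is the top weight $\tau_k\varpi_i$. The top
component is unchanged by $\dot v^{-1}N(v)\dot v\subset N^-$, which
proves (i). For $k=p_m-1$ and $i=j_m$, the weight is
$\tau_k\varpi_i-\tau_k\alpha_i>\tau_k\varpi_i$. The component is then
zero, and \eqref{eq:square} becomes (ii).
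\end{proof}

\subsection{The geometric localization and its grading}

Put $\cO=\Iwv[\delta^{-1}]$ and $\lambda_m=v_m^{-1}v\rho$. We use the
product decomposition of Kazhdan--Lusztig in the form of
\cite[Lemma~2.2]{KWY}; compare \cite{BY} and \cite[Theorem~2.12]{Lec}.

\begin{proposition}\label{prop:grading}
Restriction is an isomorphism $\cO\simeq\CC[\Rwv]$. Moreover
$A[\delta^{-1}]=\cO\otimes\cP$, where $\cP$ is a polynomial ring on $d$
generators of positive degree which vanish on $\Rwv$. The ratio
$\Delta_i(m,r)/d_i$ lies in $\cP$ and is homogeneous of degree
$(\varpi_i,\rho-\lambda_m)$.
\end{proposition}

\begin{proof}
Let $U=\dot vN^-\dot v^{-1}$, $U_+=N(v)$ and $U_-=U\cap N^-$.
Multiplication in either order identifies $U_+\times U_-$ with $U$.
Define $\sigma:U\to U_+$ by $g\in U_-\sigma(g)$. Regard $U$ as an open
subset of $G/B^+$ through $g\mapsto g\dot vB^+$, so that $U_-$ is the
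opposite cell of $v$.

The intersection $X$ of $U$ with the Schubert cell is the locus
$\delta\neq0$. It is stable under left multiplication by $U_+$, and
$X\cap U_-=\Rwv$. Hence multiplication gives $U_+\times\Rwv\simeq X$,
and $\cO=\CC[X]^{U_+}$ restricts isomorphically to $\CC[\Rwv]$. The map
$(a,b)\mapsto(\sigma(ab),b)$ is an automorphism of $U_+\times\Rwv$, with
inverse $(a,b)\mapsto(\sigma(ab^{-1}),b)$. Therefore
$\CC[X]=\cO\otimes\cP$ with $\cP=\sigma^*\CC[U_+]$. As generators take
the exponential coordinates of $U_+$, giving the coordinate of a root
$\beta$ the degree $-(\beta,v\rho)>0$.

At $g\in X$ the ratio $\Delta_i(m,r)/d_i$ has the value
$\Delta_{v_m\varpi_i,v\varpi_i}(g)$. This equals
$\Delta_{v_m\varpi_i,v\varpi_i}(\sigma(g))$, because $v_m$ is a prefix
of $v$ and so $\dot v_m^{-1}U_-\dot v_m\subset N^-$. On $U_+$ this minor
is homogeneous of degree
$-(v_m\varpi_i-v\varpi_i,v\rho)=(\varpi_i,\rho-\lambda_m)$.
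\end{proof}

Thus $A[\delta^{-1}]$ is nonnegatively graded, and its part of degree
zero is $\cO$, of transcendence degree $r-d$. The projection
$\pr:A[\delta^{-1}]\to\cO$ is a ring homomorphism, namely restriction to
$\Rwv$.

\subsection{Seeds and their two-forms}

A seed has a cluster $\bx=(x_a)$, which includes the frozen variables,
and a skew-symmetric matrix $b_{al}=\#\{a\to l\}-\#\{l\to a\}$. Entries
between two frozen vertices may be rational. They are mutated by the
usual rule and do not affect the cluster algebra. For mutable $k$ put
\[
  M_\pm=\prod_ax_a^{\max\{\pm b_{ak},0\}},\qquad
  \hat y_k=M_+/M_-,\qquad x_k'=(M_++M_-)/x_k.
\]
Let $\langle\bx\rangle$ be the group of Laurent monomials in $\bx$, and
let $\ord_a f$ be the exponent of $x_a$ in $f\in\langle\bx\rangle$. If
$\hat y_k\neq1$, then $M_++M_-$ is not an invertible Laurent polynomial,
so
\begin{equation}\label{eq:monomial}
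  f\in\langle\bx\rangle\cap\CC[\mu_k(\bx)^{\pm1}]
  \quad\Longrightarrow\quad \ord_kf\geq0.
\end{equation}

With $\dlog f=df/f$, the two-form
\begin{equation}\label{eq:form}
  \omega=\tfrac12\sum_{a,l}b_{al}\,\dlog x_a\wedge\dlog x_l
\end{equation}
is invariant under mutation \cite{GSV}. Indeed, mutation at $k$ adds
$\dlog M_+\wedge\dlog M_--\dlog\hat y_k\wedge\dlog(x_kx_k')$ to it, and
this is zero because $x_kx_k'=M_-(1+\hat y_k)$. The forms $\dlog x_a$
are independent over the function field, so $\omega$ and the cluster
determine the matrix.

The seed $\cS$ of the Schubert cell has variables $\Delta_{i_k}(0,k)$,
$1\leq k\leq r$, and $k$ is frozen when $k^+=r+1$. In M\'enard's
orientation, its arrows are $k^-\to k$, and $t\to s$ whenever
$i_s\sim i_t$ and $s<t<s^+<t^+$. The opposite orientation, used in
\cite{Bi24}, gives the same cluster variables.

\begin{theorem}[{\cite{GLS}}]\label{thm:GLS}
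The cluster algebra of $\cS$, with frozen variables not inverted, is $A$.
\end{theorem}

In any seed of $A$ we have $\hat y_k\neq1$, since $x_kx_k'=2$ is
impossible in a polynomial ring. Elements of $A$ are Laurent polynomials
in each cluster, and are polynomial in the frozen variables
\cite[Theorem~3.1]{FZ1}, \cite[Proposition~11.2]{FZ2}. By
\eqref{eq:monomial}, every cluster $\bx$ of $A$ therefore satisfies
\begin{equation}\label{eq:positive}
  f\in\langle\bx\rangle\cap A\quad\Longrightarrow\quad
  \ord_af\geq0\ \text{ for all }a.
\end{equation}

\section{Lattice paths and the Richardson seed}\label{sec:paths}

\subsection{M\'enard's mutation sequence}

We take the definition from \cite{Men} in the form used in
\cite[Section~3.4]{Bi24}. For $1\leq m\leq d$, let $c_1<\cdots<c_n$ be
the positions of color $j_m$. Among those which are at most $p_m$, let
$\gamma_m$ be the number belonging to $\{p_1,\ldots,p_m\}$, and
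$\beta_m$ the number of the others. The $m$-th block mutates at
\[
  c_{\beta_m+1},\ c_{\beta_m+2},\ \ldots,\ c_{n-\gamma_m}
\]
in this order; the list may be empty. Put $e_m=c_{n-\gamma_m+1}$.

Applying the blocks $1,\ldots,d$ to $\cS$ gives a seed $\tS$ of $A$. Let
$E=\{e_1,\ldots,e_d\}$ and $J=\{1,\ldots,r\}\setminus E$. Let
$J_{\fr}\subset J$ consist of the vertices which are frozen in $\tS$ or
adjacent to $E$ in $\tS$, and put $J_{\ex}=J\setminus J_{\fr}$. The seed
$\Swv$ is obtained from $\tS$ by freezing $J_{\fr}$ and deleting $E$.

\begin{lemma}\label{lem:subseed}
Apply to $\tS$ a sequence of mutations at vertices of $J_{\ex}\cup E$.
The resulting variables indexed by $J$ form the cluster obtained from
$\Swv$ by those mutations of the sequence which lie in $J_{\ex}$. In
particular, every cluster of $\cA(\Swv)$ is part of a cluster of $A$.
\end{lemma}

\begin{proof}
Mutation at $l$ changes $b_{ak}$, other than by a sign when
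$l\in\{a,k\}$, only if $b_{al}b_{lk}\neq0$. Hence the vanishing of
$b_{ek}$ for $e\in E$, $k\in J_{\ex}$ persists. It follows that
mutations in $E$ leave the columns indexed by $J_{\ex}$ unchanged, and
that mutations in $J_{\ex}$ involve no variable indexed by $E$.
\end{proof}

\subsection{The two-form of a path}

For a grid point $(m,k)$ with $m\geq1$, define a path $\pi_{m,k}$ from
$(0,0)$ to $(0,r)$. Its \emph{head} follows the staircase from $(0,0)$
to $(m,p_m)$, jumping from $(l-1,p_l-1)$ to $(l,p_l)$ for each
$1\leq l\leq m$. Jumps do not count as edges. Its \emph{tail} is
\[
  (m,p_m)\to\cdots\to(m,k)\to(m-1,k)\to\cdots\to(m-1,r)\to\cdots\to(0,r).
\]
Let $\pi_{0,r}$ be the row $m=0$, whose head is the single point
$(0,0)$. List these paths in lexicographic order of $(m,k)$. With
\[
  P=(m-1,k-1),\quad P'=(m,k),\quad Q=(m,k-1),\quad Q'=(m-1,k),
\]
the path $\pi_{m,k}$ arises from its predecessor by one of three moves.
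\begin{enumerate}[label=\textup{(M\arabic*)}]
\item If $k=p_m$, the edge $P\to Q'$ is replaced by the jump from $P$ to
$P'$ and the edge $P'\to Q'$, which has the same color.
\item If $k>p_m$ and $i_k\neq j_m$, then $Q\to P\to Q'$ is replaced by
$Q\to P'\to Q'$.
\item If $k>p_m$ and $i_k=j_m$, the same replacement is made, and all
four edges have one color.
\end{enumerate}

The moves preserve the number of edges of each color. Label the $t$-th
edge of a given color along a path by the $t$-th position of that color
in the word. Attach $\cS$ to $\pi_{0,r}$. Keep the seed under (M1) and
(M2), and under (M3) mutate it at the label of $Q\to P$.

This reproduces M\'enard's sequence. Indeed, the vertical edge created
by (M1) has label $c_{\beta_m+1}$. It then passes the
$n-\beta_m-\gamma_m$ remaining horizontal edges of its color, and each
of these moves (M3) advances its label by one step. It ends in the last
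column with label $e_m$. Thus the seed attached to $\pi_{d,r}$ is $\tS$.

For a grid point $T$ put
\[
  \theta_i(T)=\tfrac12\sum_jc_{ij}\dlog\Delta_j(T)
  =\dlog\Delta_i(T)-\tfrac12\dlog\Pi_i(T).
\]
For an edge of color $i$ with endpoints $T,T'$, where $T'$ has the
larger coordinate, put
\[
  \omega(T,T')=\theta_i(T)\wedge\theta_i(T')=\theta_i(T)\wedge\varepsilon,
  \qquad \varepsilon=\dlog\frac{\Delta_i(T')}{\Delta_i(T)}.
\]
Let $\omega(\pi)$ be the sum of these forms over the edges of $\pi$,
regardless of the direction of travel.

\begin{lemma}\label{lem:path-form}
All the forms $\omega(\pi_{m,k})$ are equal. For a suitable choice of
the entries between frozen vertices, they equal the form $\omega$ of
$\cS$.
\end{lemma}

\begin{proof}
Put $i=j_m$. In (M1), Lemma~\ref{lem:staircase}(ii) gives
$\theta_i(P')=-\theta_i(P)$, so $\omega(P,Q')=\omega(Q',P')$. In (M2),
put $j=i_k$. The two vertical sides of the square have the same form
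$\varepsilon_i$, and the two horizontal sides have the same form
$\varepsilon_j$. The differences
\[
  \omega(Q,P')-\omega(P,Q')=\tfrac12c_{ij}\,\varepsilon_i\wedge\varepsilon_j,
  \qquad
  \omega(Q',P')-\omega(P,Q)=\tfrac12c_{ij}\,\varepsilon_j\wedge\varepsilon_i
\]
cancel. In (M3), the functions $\Delta_i(P)\Delta_i(P')/\Pi_i$ and
$\Delta_i(Q)\Delta_i(Q')/\Pi_i$ differ by $1$, by \eqref{eq:square}.
Hence
$(\theta_i(P)+\theta_i(P'))\wedge(\theta_i(Q)+\theta_i(Q'))=0$, which is
the required equality.

With $\xi_k=\dlog\Delta_{i_k}(0,k)$ and $\xi_0=0$, we have
\[
  \omega(\pi_{0,r})=\sum_{k=1}^r\Bigl(\xi_{k^-}\wedge\xi_k
  +\tfrac12(\xi_k-\xi_{k^-})\wedge
  \sum_{s<k<s^+,\ i_s\sim i_k}\xi_s\Bigr).
\]
The first terms give the arrows $k^-\to k$. Let $s<t$ have adjacent
colors and not both be frozen. Then $\xi_t\wedge\xi_s$ occurs only if
$t<s^+$. In that case $k=t$ contributes $\frac12$, and
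$k=\min\{s^+,t^+\}$ contributes $\frac12$ if $s^+<t^+$ and $-\frac12$
otherwise. This gives the remaining arrows of $\cS$.
\end{proof}

We fix this choice, so that $\omega$ is the form of every seed of $A$.

\subsection{The variables of the mutated seed}

\begin{lemma}\label{lem:sweep}
Let $\bx$ be the cluster attached to one of the paths. Let $\Lambda$ be
the group generated by the $x_a$ whose labels occur on its head.
\begin{enumerate}
\item The minors at the points of the head generate $\Lambda$.
\item If an edge of the tail has color $j$ and label $a$, and leads to
the point $T$, then $\Delta_j(T)\in x_a\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold for $\pi_{0,r}$. Together they describe all minors
along a path, since on the tail $\Delta_j$ changes only at edges of
color $j$. We check the three moves.

In (M1), the edges of the tail preceding $P$ join the head. By (i) and
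(ii), the minors up to $P$ generate the enlarged group $\Lambda$. The
minors at $P'$ lie in it by Lemma~\ref{lem:staircase}(ii). The remaining
edges keep their colors, labels and end points. In (M2), each of the two
edges slides along an edge of a different color, so the minor in (ii)
does not change.

In (M3), let $i$ be the color and $a$ the label of $Q\to P$. The next
edge also has color $i$. So among the minors on the old path, $x_a$
occurs only in $\Delta_i(P)$, where its exponent is $1$. By
Lemma~\ref{lem:path-form}, the part of $\omega$ containing $\dlog x_a$
is $\dlog x_a\wedge(\theta_i(Q)+\theta_i(Q'))$. By \eqref{eq:form}, it
is also $\dlog\hat y_a\wedge\dlog x_a$. Hence the exchange monomials at
$a$ are
\[
  M_+=g\,\Pi_i(P),\qquad M_-=g\,\Delta_i(Q)\Delta_i(Q')
\]
for some $g\in\langle\bx\rangle$. A variable whose label is on the tail
has nonnegative exponents in $\Pi_i(P)$ and in
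$\Delta_i(Q)\Delta_i(Q')$, and its color excludes it from one of the
two. As $M_+$ and $M_-$ are coprime monomials, its exponent in $g$ is
zero. Thus $g\in\Lambda$. Now \eqref{eq:square} gives
$x_ax_a'=g\,\Delta_i(P)\Delta_i(P')$, so $\Delta_i(P')\in x_a'\Lambda$.
The statements for all other labels are unaffected.
\end{proof}

From now on $\bx$ is the cluster of $\tS$, and $\bx_J=(x_a)_{a\in J}$.
Put $Y_m=\Delta_{j_m}(m-1,r)$. Every minor in the last column is one of
the $Y_m$ or one of the $d_i$.

\begin{proposition}\label{prop:final}
\begin{enumerate}
\item The minors on the staircase generate the group
$\langle\bx_J\rangle$, and $Y_m\in x_{e_m}\langle\bx_J\rangle$.
\item There is a form $\omega_J$ involving only $\bx_J$ such that
\[
  \omega=\omega_J+\sum_{m=1}^d\theta_{j_m}(m-1,r)\wedge\theta_{j_m}(m,r).
\]
\item We have $\cA(\Swv)\subset\Iwv$.
\end{enumerate}
\end{proposition}

\begin{proof}
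The path $\pi_{d,r}$ runs through the whole staircase, whose edges carry
the labels in $J$, and then down the last column. So (i) and (ii) follow
from Lemmas~\ref{lem:sweep} and~\ref{lem:path-form}. By (i) and
Lemma~\ref{lem:staircase}(i), the group $N(v)$ fixes the field
$\CC(\bx_J)$. By Lemma~\ref{lem:subseed}, $\cA(\Swv)$ lies in
$A\cap\CC(\bx_J)$, and hence in $\Iwv$.
\end{proof}

\section{Leading terms and comparison of algebras}\label{sec:comparison}

\subsection{Degrees and frozen variables}

By Propositions~\ref{prop:grading} and~\ref{prop:final}, all the $x_a$
are homogeneous, and those with $a\in J$ have degree zero. By
\eqref{eq:positive}, each $d_i$ is a monomial in $\bx_J$ with
nonnegative exponents.

\begin{lemma}[Degree formula]\label{lem:degree}
For every mutable vertex $k$ of $\tS$,
\[
  \deg\hat y_k=\ord_k\delta.
\]
\end{lemma}

\begin{proof}
Let $\iota$ be contraction with the Euler vector field of the grading,
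so that $\iota(\dlog f)=\deg f$ for homogeneous $f$. By \eqref{eq:form},
the coefficient of $\dlog x_k$ in $\iota\omega$ is $\deg\hat y_k$. We
compute $\iota\omega$ from Proposition~\ref{prop:final}(ii), noting that
$\iota\omega_J=0$.

Consider the vector-valued forms
$\phi_m=\sum_j\dlog\Delta_j(m,r)\,\alpha_j$.
Proposition~\ref{prop:grading} says that $\iota\phi_m=\rho-\lambda_m$.
Fix $m\geq1$, and put $i=j_m$ and $h=(\lambda_{m-1},\alpha_i)$. Then
$\lambda_m=\lambda_{m-1}-h\alpha_i$, and
$\phi_m=\phi_{m-1}+\varepsilon\alpha_i$ with $\iota\varepsilon=h$. Twice
the $m$-th summand of $\omega$ is
$(\alpha_i,\phi_{m-1})\wedge\varepsilon$, whose contraction is
\[
  (1-h)\,\varepsilon-h\,(\alpha_i,\phi_{m-1})
  =(\rho+\lambda_m,\phi_m)-(\rho+\lambda_{m-1},\phi_{m-1}).
\]
The sum over $m$ telescopes. Since $\lambda_d=\rho$ and
$(\rho,\phi_d)=\dlog\delta$, we get
\[
  \iota\omega=\dlog\delta-\tfrac12(\rho+\lambda_0,\phi_0).
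\]
The last term involves only frozen variables of $\cS$.
\end{proof}

\begin{proposition}\label{prop:frozen}
A vertex $k\in J$ belongs to $J_{\fr}$ if and only if $\ord_k\delta>0$.
Consequently $\Aloc(\Swv)=\cA(\Swv)[\delta^{-1}]\subset\cO$.
\end{proposition}

\begin{proof}
If $k\in J$ is frozen in $\cS$, its color is not among the $j_m$. Then
$x_k=d_{i_k}$ and $\ord_k\delta>0$. So let $k\in J$ be mutable in $\tS$.
If $k$ is not adjacent to $E$, then $\hat y_k$ has degree zero, and
$\ord_k\delta=0$ by Lemma~\ref{lem:degree}.

Conversely, suppose $\ord_k\delta=0$. Write $Y_m=fx_{e_m}$, where $f$ is
a monomial in $\bx_J$ with nonnegative exponents, by
\eqref{eq:positive}. We also have $Y_m=d_{j_m}y$ with $0\neq y\in\cP$.
Applying an $\cO$-linear map $\cO\otimes\cP\to\cO$ with $y\mapsto1$
shows that $f$ divides $d_{j_m}$ in $\cO$. Thus $\delta^s/f\in A$ for
large $s$, and \eqref{eq:positive} gives $\ord_kf=0$. So $x_k$ occurs in
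no minor of the last column. By Proposition~\ref{prop:final}(ii), $k$ is
not adjacent to $E$.
\end{proof}

\subsection{Leading terms of cluster variables}

Let $t\in\CC^\times$ act on $\CC(\bx)$ by $t\cdot x_a=t^{\deg x_a}x_a$.
For $f\neq0$, define the order $\nu(f)\in\ZZ$ and the \emph{leading
term} $\bar f\neq0$ by the expansion
\[
  t\cdot f=t^{\nu(f)}(\bar f+O(t))\qquad(t\to0).
\]
The map $f\mapsto\bar f$ is multiplicative. For $f\in A$, the leading
term is the lowest homogeneous component of $f$ in $A[\delta^{-1}]$.

Let $\bz$ be a cluster of $A$ whose leading terms $\bar\bz=(\bar z_a)$
are algebraically independent. When $f\in A$ is expanded as a Laurent
polynomial in $\bz$, the terms of lowest order cannot cancel. Hence
\begin{equation}\label{eq:leading-laurent}
  \bar f\in\CC[\bar\bz^{\pm1}]\qquad(0\neq f\in A).
\end{equation}
The form $\omega$ is fixed by $\CC^\times$. Letting $t\to0$ shows that
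its expression \eqref{eq:form} in any cluster $\bz$ remains true with
$\bar\bz$ in place of $\bz$.

Let $Z$ be the set of mutable vertices $k$ of $\tS$ with
$\deg\hat y_k=0$. By Lemma~\ref{lem:degree} and
Proposition~\ref{prop:frozen},
\begin{equation}\label{eq:Z}
  J_{\ex}\subset Z\subset J_{\ex}\cup E,\qquad
  \deg\hat y_k>0\ \text{ for mutable }k\notin Z.
\end{equation}
Call a cluster \emph{admissible} if it is obtained from $\bx$ by
mutations in $Z$. A mutation at $k\in Z$ produces a homogeneous
variable, and multiplies each $\hat y_l$ by powers of $\hat y_k$ and
$1+\hat y_k$. So admissible clusters are homogeneous, and the degrees of
the $\hat y_l$ are the same in all of them.

\begin{lemma}\label{lem:leading}
For every cluster $\bz$ of $A$ there is an admissible cluster $\bu$ such
that $\bar\bz$ is a basis of the free abelian group $\langle\bu\rangle$.
Moreover, $u_l$ has a nonnegative exponent in each $\bar z_a$ when
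$l\in Z$.
\end{lemma}

\begin{proof}
The second assertion follows from the first: apply
\eqref{eq:leading-laurent} to the homogeneous cluster $\mu_l(\bu)$, and
then \eqref{eq:monomial}. The first holds for $\bz=\bx$. Assume it for
$\bz$, and let $\bz'=\mu_k(\bz)$, with $z_kz_k'=M_++M_-$. If
$\nu(M_+)\neq\nu(M_-)$, then $\bar z_k\bar z_k'$ is $\bar M_+$ or
$\bar M_-$. So $\bar\bz'$ is another basis of $\langle\bu\rangle$.

Suppose that $\nu(M_+)=\nu(M_-)$. Then
$\bar z_k\bar z_k'=\bar M_++\bar M_-$, so $\bar\bz'$ is the mutation of
$\bar\bz$ at $k$ and is algebraically independent. Let
$c:\langle\bu\rangle\to\ZZ$ give the exponent of $\bar z_k$ in the basis
$\bar\bz$. By \eqref{eq:leading-laurent}, each $u_l=\bar u_l$ is a
Laurent polynomial in $\bar\bz'$. Hence $c(u_l)\geq0$ by
\eqref{eq:monomial}. For frozen $l$ we have $u_l=\bar z_l$, so
$c(u_l)=0$. View $c$ as a linear form on the span of the $\dlog u_l$.
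Contracting with $c$ the expressions of $\omega$ in $\bar\bz$ and in
$\bu$ gives
\begin{equation}\label{eq:contraction}
  \bar M_+/\bar M_-=\prod_{l\text{ mutable}}\hat y_l(\bu)^{c(u_l)}.
\end{equation}
The left side has degree zero. By \eqref{eq:Z}, $c(u_l)=0$ for all
$l\notin Z$.

Let $g_{la}$ be the exponent of $u_l$ in $\bar z_a$. Then
\[
  \sum_{l\in Z}c(u_l)\,g_{la}=c(\bar z_a)=
  \begin{cases}1,&a=k,\\0,&a\neq k,\end{cases}
\]
and all the numbers in this sum are nonnegative integers. Choose
$l\in Z$ with $c(u_l)=g_{lk}=1$. Then $g_{la}=0$ for $a\neq k$, which
says that $c$ is also the exponent of $u_l$ in the basis $\bu$. So
$\ker c$ has the two bases $(\bar z_a)_{a\neq k}$ and $(u_a)_{a\neq l}$,
and $\bar z_k\equiv u_l$ modulo $\ker c$. By \eqref{eq:contraction},
$\bar M_+/\bar M_-=\hat y_l(\bu)$. Therefore, modulo $\ker c$,
\[
  \bar z_k'\equiv\frac{1+\hat y_l(\bu)}{u_l}\equiv u_l'.
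\]
Thus $\bar\bz'$ is a basis of $\langle\mu_l(\bu)\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Let $z$ be a cluster variable of $A$ with $\pr(z)\neq0$, so that
$\pr(z)=\bar z$. By Lemma~\ref{lem:leading},
$\pr(z)=\prod_au_a^{g_a}$ for an admissible cluster $\bu$, with
$g_a\geq0$ for $a\in J_{\ex}$. By \eqref{eq:Z} and
Lemma~\ref{lem:subseed}, $(u_a)_{a\in J}$ is a cluster of $\cA(\Swv)$.
Its $r-d$ elements form a transcendence basis of $\cO$. Since
$\pr(z)\in\cO$, the exponents $g_e$ with $e\in E$ vanish. So $\pr(z)$ is
a cluster monomial of $\Aloc(\Swv)$.

The cluster variables generate $A$, by Theorem~\ref{thm:GLS}. Hence
$\cO=\pr(A)[\delta^{-1}]\subset\Aloc(\Swv)$. The other assertions are
Propositions~\ref{prop:grading}, \ref{prop:final}(iii)
and~\ref{prop:frozen}.
\end{proof}

\section{Monoidal realization and localization}\label{sec:categorification}

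\subsection{Quiver Hecke categories and characters}

Let $R$ be the symmetric quiver Hecke algebra over $\CC$ of the type of
$G$, with the geometric parameters. Modules are graded and
finite-dimensional, and $\circ$ is convolution. Identify $\CC[N]$ with
the graded dual of the enveloping algebra $\mathsf U$ of
$\operatorname{Lie}N$, which has Chevalley generators $\mathsf e_i$. The
categorification theorem \cite{KL,Rou}, in the conventions of
\cite[Section~1]{KKOP18}, identifies the ring $\Kcl{R\text{-gmod}}$ with
$\CC[N]$ by
\begin{equation}\label{eq:character}
  [V](\mathsf e_{a_n}\cdots\mathsf e_{a_1})=\dim e(a_1,\ldots,a_n)V,
\end{equation}
where $e(a_1,\ldots,a_n)$ is the idempotent of a word. As
$(a_1,\ldots,a_n)$ runs over the words with $e(a_1,\ldots,a_n)V\neq0$,
let $\mathrm W(V)$ collect the initial partial sums of
$\alpha_{a_1}+\cdots+\alpha_{a_n}$, and $\mathrm W^*(V)$ the final ones.
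Let $\Phi_\pm$ be the sets of positive and negative roots. The category
$\Cwv$ consists of the modules with
\[
  \mathrm W(V)\subset\operatorname{span}_{\mathbb R_{\geq0}}(\Phi_+\cap w\Phi_-),
  \qquad
  \mathrm W^*(V)\subset\operatorname{span}_{\mathbb R_{\geq0}}(\Phi_+\cap v\Phi_+).
\]
It is stable under subquotients, extensions, convolution and shifts
\cite[Proposition~2.16]{KKOP18}. Thus $\Kcl{\Cwv}$ is a subring of
$\CC[N]$. The next criterion is implicit in \cite[Remark~2.19]{KKOP18}.

\begin{lemma}\label{lem:membership}
A module $V$ belongs to $\Cwv$ if and only if $[V]\in\Iwv$.
\end{lemma}

\begin{proof}
By \eqref{eq:character}, $\gamma\in\mathrm W^*(V)$ exactly when
$[V](\mathsf U_\gamma\mathsf U)\neq0$. Left $N(v)$-invariance means that
$[V](\mathfrak a\mathsf U)=0$, where $\mathfrak a=\operatorname{Lie}N(v)$.
If $\gamma$ is outside the cone spanned by $\Phi_+\cap v\Phi_+$, then
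$\mathsf U_\gamma\subset\mathfrak a\mathsf U$ by the PBW theorem. So
invariance implies the condition on $\mathrm W^*(V)$. The converse holds
because the roots of $\mathfrak a$ lie in $v\Phi_-$, and hence outside
that cone. The same argument on the right shows that the condition on
$\mathrm W(V)$ is equivalent to $N'(w)$-invariance.
\end{proof}

\subsection{The ambient seed and the retained mutations}

We use the categorification of the Schubert cell only at $q=1$.

\begin{theorem}[{\cite{KKKO}}]\label{thm:KKKO}
Every cluster monomial of $A$ is the class of a real simple $R$-module.
Every exchange relation $x_kx_k'=M_++M_-$ of $A$ comes from a short
exact sequence whose middle term is the convolution of the modules of
$x_k$ and $x_k'$, and whose end terms are the modules of $M_+$ and
$M_-$, up to grading shifts.
\end{theorem}

\begin{proposition}\label{prop:realization}
Every cluster monomial of $\cA(\Swv)$ is the class of a real simple
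module in $\Cwv$, and every exchange relation comes from a short exact
sequence in $\Cwv$. In particular,
\begin{equation}\label{eq:sandwich}
  \cA(\Swv)\subset\Kcl{\Cwv}\subset\Iwv.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subseed}, these are cluster monomials and exchange
relations of $A$. The modules given by Theorem~\ref{thm:KKKO} have their
classes in $\cA(\Swv)\subset\Iwv$. Now apply Lemma~\ref{lem:membership}.
\end{proof}

\subsection{The determinantial localization}

The determinantial module $\mathsf D_i=M(w\varpi_i,v\varpi_i)$ has class
$d_i$. The $\mathsf D_i$ form a real commuting family of graded central
objects of $\Cwv$ \cite[Theorem~4.4]{KKOP23}. That theorem assumes that
$w$ has full support. In general one applies it to the subdiagram
supporting $w$, outside which $\mathsf D_i$ is the unit. In particular,
the convolution $\mathsf D$ of all the $\mathsf D_i$ is real simple, has
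class $\delta$, and commutes up to shift with every object of $\Cwv$.

The category $\tCwv$ is the localization of \cite[Section~2]{KKOP21} at
this family. It is abelian monoidal and comes with an exact monoidal
functor $\mathsf Q:\Cwv\to\tCwv$ making $\mathsf D$ invertible. Its
objects have the form $\mathsf Q(\mathsf D)^{-s}\circ\mathsf Q(V)$, and
\[
  \operatorname{Hom}(\mathsf Q(V),\mathsf Q(V'))
  =\varinjlim_s\operatorname{Hom}
  (\mathsf D^{\circ s}\circ V,\mathsf D^{\circ s}\circ V').
\]
As an abelian category, it is thus the direct limit of copies of $\Cwv$
along the exact functor $\mathsf D\circ-$. This functor preserves simple
objects, because the convolution of a real simple module with a simple
module commuting with it is simple \cite[Section~3]{KKKO15}. Hence
$\mathsf Q$ preserves simple objects, and
\begin{equation}\label{eq:Klocal}
  \Kcl{\tCwv}=\Kcl{\Cwv}[\delta^{-1}].
\end{equation}

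\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invert $\delta$ in \eqref{eq:sandwich}. By Proposition~\ref{prop:frozen}
and Theorem~\ref{thm:classical}, the two outer rings become equal. With
\eqref{eq:Klocal} this gives
\[
  \Kcl{\tCwv}=\Aloc(\Swv)=\Iwv[\delta^{-1}]\simeq\CC[\Rwv].
\]
The assertions about $\Cwv$ are Proposition~\ref{prop:realization}.

Let $f$ be a cluster monomial with integer frozen exponents. By
Proposition~\ref{prop:frozen}, $\delta^sf$ is a cluster monomial of
$\cA(\Swv)$ for large $s$. So $\delta^sf=[L]$ for a real simple
$L\in\Cwv$. The object $\mathsf Q(\mathsf D)^{-s}\circ\mathsf Q(L)$ is
simple and has class $f$. Its square is a shift of
$\mathsf Q(\mathsf D)^{-2s}\circ\mathsf Q(L\circ L)$, which is simple as
well.
\end{proof}

The first two identifications in this proof are equalities of rings of
functions on $N$. The theorem therefore also holds if the last one is
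replaced by Leclerc's isomorphism $\Iwv[\delta^{-1}]\simeq\CC[\Rwv]$,
the one used in \cite{Bi24}.

\subsection{An example in type \texorpdfstring{$A_3$}{A3}}

\begin{example}
We follow the argument on the example of \cite[Section~5.4]{Bi24}:
$G=\mathrm{SL}_4$, the word $(1,2,3,2,1,2)$ of $w_0$, and $v=s_2$. Here
$p_1=2$, the mutations are at $2$ and $4$, and $E=\{6\}$. Write $n_{ij}$
for the entries of $n\in N$, and $\Delta_{S,T}$ for the minor with rows
$S$ and columns $T$. The edges of $\pi_{1,6}$ have labels $1,3,2,5,4,6$,
and the minors at their ends are
\[
  n_{12}=x_1,\quad \Delta_{123,234}=x_3,\quad \Delta_{13,24}=x_1x_2,\quad
  n_{14}=x_5,\quad \Delta_{13,34}=x_4,\quad \Delta_{12,34}=x_6.
\]
Thus $x_2=n_{34}$, $\delta=x_3x_4x_5$ and $J_{\fr}=\{3,4,5\}$. The
variable $x_6$ has degree $1$, and so does
$\hat y_4=x_1x_2x_6/(x_3x_5)$, in agreement with
Lemma~\ref{lem:degree}. The two mutations of $\Swv$ give
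$x_1'=n_{23}n_{34}-n_{24}$ and $x_2'=n_{13}$. The remaining generators
of $A$ are
\[
  n_{23}=\frac{x_1'x_2'+x_6}{x_4},\qquad
  n_{24}=\frac{x_1'x_5+x_2x_6}{x_4}.
\]
On $\Rwv$ we have $x_6=0$, and they restrict to the cluster monomials
$x_1'x_2'/x_4$ and $x_1'x_5/x_4$.
\end{example}

\end{document}
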